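\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOMs}{\mathscr{H}\!\!\mathscr{O}\!\!\mathscr{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\renewcommand{\H}{\mathscr{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
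\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}

\title{A short proof of the algebraicity of Hom stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the morphisms from a proper flat algebraic stack to a finitely presented algebraic stack with affine stabilizers form an algebraic stack. This is Aoki's theorem, in the corrected form due to Hall and Rydh. Without the hypothesis on stabilizers the statement is false. The proof needs no existence theorem from Tannaka duality, no cotangent complex and no obstruction theory for morphisms.
\end{abstract}

\section{Introduction}

Fix an affine noetherian scheme $S=\Spec\Lambda$ and algebraic stacks $\X$, $\Y$ over it. We write $\H=\HOMs(\X,\Y)$ for the 2-functor sending an $S$-scheme $T$ to the groupoid of $T$-morphisms $\X_T\to\Y_T$, or equivalently of $S$-morphisms $\X_T\to\Y$. We prove:

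\begin{theorem}\label{thm:main}
Suppose that $\X\to S$ is proper and flat, and that $\Y\to S$ is of finite presentation with affine stabilizers. Then $\H$ is an algebraic stack in Artin's sense.
\end{theorem}

That is, $\H$ is a limit-preserving stack, its diagonal is representable and locally of finite type, and it has a smooth cover by a scheme. Having \emph{affine stabilizers} means that every field-valued point has an affine automorphism group.

Aoki \cite[Theorem 1.1]{Ao} states this without the hypothesis on stabilizers. \emph{In that generality it is false}, even for separated $\Y$. Bhatt \cite{Bh.ex} gave a counterexample, and we give a complete one in Section~\ref{sec:remark}. Hall and Rydh \cite{HR} proved Theorem~\ref{thm:main} and showed that its hypothesis on stabilizers is necessary in general. We add no other hypothesis to Aoki's. (The theorem of \cite{HR} goes beyond Aoki's statement in ways we do not pursue. For instance, it allows non-separated diagonals and shows that $\H$ is quasi-separated.)

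\medskip

Two conditions in Artin's criterion are hard to verify for $\H$. The first is that formal morphisms are algebraizable. If the diagonal of $\Y$ is affine or quasi-affine, a presentation of $\Y$ is encoded by a quasi-coherent algebra, which can be algebraized; see \cite{Lu,BH,HP}. For affine stabilizers this is not available. Hall and Rydh prove instead that every right exact tensor functor $\Coh(\Y)\to\Coh(\X)$ comes from a morphism when $\X$ is excellent. To do so they localize tensor categories, treat stacks with the resolution property and their infinitesimal neighborhoods, and apply formal gluing theorems for morphisms to stacks \cite{MB,HR.mv}. The second condition is openness of versality. It is usually deduced from an obstruction theory based on the cotangent complex, together with base change or coherence theorems for Ext groups \cite{Ao,Ha}.

Our treatment of the first condition starts from the fact that a formal morphism is already algebraic on the completion of a suitable affine presentation of $\X$. Only a descent datum is missing. It is supplied by a uniqueness statement, Proposition~\ref{prop:unique}, which follows from Beauville--Laszlo gluing of modules. For the second condition we combine infinitely many deformations into one (Proposition~\ref{prop:product}). This requires only first-order deformations, finiteness of cohomology and generic freeness.

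Aoki's application to Picard stacks follows unchanged (Section~\ref{sec:pic}).

\subsection{Conventions and quoted results}

As in \cite{Ao}, algebraic stacks other than $\H$ are those of \cite[4.1]{LM}, so their diagonals are representable, separated and quasi-compact. An \emph{affine presentation} is a smooth surjection from an affine scheme. A \emph{tensor functor} is an additive symmetric monoidal functor, and a \emph{tensor isomorphism} is a monoidal natural isomorphism.

Besides Artin's criterion, recalled in Section~\ref{sec:artin}, we use the following general theorems.

\begin{description}
\item[(A) Proper stacks \cite{Fa,Ol}.] A coherent sheaf on a proper algebraic stack $\X$ over a noetherian ring $A$ has finitely generated cohomology modules. If $(A,\mathfrak m)$ is complete local, then $\Coh(\X)\to\varprojlim\Coh(\X_{A/\mathfrak m^{n+1}})$ is an equivalence.

\item[(B) Hilbert functors \cite{Ol}, {\cite[Cor.~8.2]{Ha}}.] For a separated algebraic stack of finite type over a noetherian scheme, the functor of closed substacks that are proper, flat and finitely presented over the base is a separated algebraic space, locally of finite type.

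\item[(C) Popescu's theorem {\cite[0AH2, 07GC]{St}}.] The completion of an excellent ring $R$ along an ideal is a filtered colimit of smooth $R$-algebras.

\item[(D) Beauville--Laszlo gluing {\cite[0BNI]{St}}.] Let $C$ be a ring, $t\in C$, and $\wh C$ the $t$-adic completion. Suppose that $C\to\wh C$ is bijective on $t$-power torsion. Then a $C$-module which vanishes after base change to $\wh C$ and to $C[1/t]$ is zero. Given a $\wh C$-module $M_1$ and a $C[1/t]$-module $M_2$ with a common base change $M_{12}$ to $\wh C[1/t]$, the $C$-module $M_1\times_{M_{12}}M_2$ has base changes $M_1$ and $M_2$. It is flat if they are.

\item[(E) Limits {\cite[4.18]{LM}, \cite[Appendix B]{Ry}}.] If $\Y$ is of finite presentation, then $\Y(\varprojlim T_\lambda)=\varinjlim\Y(T_\lambda)$ for cofiltered systems of quasi-compact quasi-separated algebraic spaces with affine transition maps. Finitely presented stacks over a filtered colimit of rings descend to a finite stage, as do morphisms between them. So do the properties of being flat, proper, surjective or an immersion, and of having separated or affine diagonal.

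\item[(F) Fiber products of rings {\cite[0CXP]{St}}.] If $B'\to B$ is surjective with square-zero kernel and $A\to B$ is arbitrary, then
$\Y(A\times_BB')\simeq\Y(A)\times_{\Y(B)}\Y(B')$ for every algebraic stack $\Y$.
\end{description}

We also use that an \'etale algebra over a quotient of a ring lifts to an \'etale algebra over the ring \cite[04D1]{St}.

\subsection{Attributions}

The use of tensor functors to algebraize morphisms is due to Lurie \cite{Lu}, and so in substance is Lemma~\ref{lem:affine}. Induction over a stratification of $\Y$, with gluing along completions, is the idea of Hall and Rydh \cite{HR}. Descent from a completion by Popescu's theorem appears in the work of Moret-Bailly \cite{MB}, and versions of Lemma~\ref{lem:glue} are in \cite{MB,Bh,HR.mv}. Proving openness of versality with an infinite product of square-zero extensions is an idea of Bhatt, recorded in \cite[0CXR]{St}. The end of Section~\ref{ss:open} follows that argument. What we contribute is the reduction of the theorem to Propositions~\ref{prop:unique} and~\ref{prop:product}, and their direct proofs.

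\section{Algebraization of morphisms of algebraic stacks}

In this section $A$ is a noetherian ring and $\Y$ is an algebraic stack of finite type over $A$ with affine stabilizers. All rings and morphisms are over $A$.

\subsection{Definitions and statements}

When $(A,\mathfrak m)$ is local, a subscript $n$ denotes base change to $A/\mathfrak m^{n+1}$.

\begin{theorem}\label{thm:alg}
Let $A$ be complete local and $\X$ proper over $A$. Every compatible system of morphisms $f_n:\X_n\to\Y$ is induced by a morphism $f:\X\to\Y$.
\end{theorem}

Let $R$ be a noetherian ring and $F$ a tensor functor from $\Coh(\Y)$ to finite $R$-modules. A \emph{realization} of $F$ over an $R$-algebra $C$ is an object $g\in\Y(C)$ together with a tensor isomorphism
\[
 \theta: g^*\longrightarrow F(-)\otimes_RC
\]
of functors on $\Coh(\Y)$. An isomorphism of realizations is an isomorphism in $\Y(C)$ compatible with the maps $\theta$. Realizations can be pulled back along any homomorphism $C\to C'$.

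\begin{proposition}\label{prop:unique}
If $C$ is flat over $R$, there is exactly one isomorphism between any two realizations of $F$ over $C$.
\end{proposition}

The ring $C$ need not be noetherian. By \'etale descent, the proposition also holds with $\Spec C$ replaced by an algebraic space flat over $R$.

\subsection{Proof of Proposition \ref{prop:unique}}

We need three lemmas. The first is well known.

\begin{lemma}\label{lem:strata}
There are open substacks $\emptyset=\Y^{(0)}\subset\dots\subset\Y^{(r)}=\Y$ such that every locally closed substack with underlying set $|\Y^{(l)}|\setminus|\Y^{(l-1)}|$ has affine diagonal.
\end{lemma}

\begin{proof}
A nilpotent thickening of an affine scheme is affine, so it suffices to treat reduced strata. By noetherian induction, we need only find a nonempty open substack with affine diagonal when $\Y$ is reduced and nonempty.

On a presentation of $\Y$, the inertia is affine over the generic points. It is therefore affine and flat over a dense open subset. After shrinking $\Y$, its inertia is affine and flat, and $\Y$ is a gerbe over a quasi-separated algebraic space $M$ \cite[06QJ]{St}. Shrinking again, we make $M$ affine. Now $\Y\to\Y\times_M\Y$ is affine, because fppf-locally it is a base change of the inertia. Finally, $\Y\times_M\Y\to\Y\times_A\Y$ is a closed immersion.
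\end{proof}

\begin{lemma}\label{lem:affine}
Let $C$ be any ring, and suppose that $g_1,g_2\in\Y(C)$ factor through a locally closed substack $j:\Y'\to\Y$ with affine diagonal. Then every tensor isomorphism $\gamma:g_1^*\to g_2^*$ on $\Coh(\Y)$ is induced by a unique isomorphism $g_1\to g_2$.
\end{lemma}

\begin{proof}
Quasi-coherent sheaves on $\Y$ are the filtered unions of their coherent subsheaves \cite[15.4]{LM}, so $\gamma$ extends uniquely to them. Since $j^*j_*\cong\mathrm{id}$, the maps $\gamma_{j_*N}$ form a tensor isomorphism on quasi-coherent sheaves $N$ on $\Y'$. It recovers $\gamma$, by naturality for $M\to j_*j^*M$. So we may assume $\Y'=\Y$.

Let $p:U\to\Y$ be an affine presentation and $B=p_*O_U$. As $p$ is affine,
\[
 V_i:=\Spec C\times_{g_i,\Y}U=\Spec g_i^*B .
\]
A point of $V_i$ is a pair $(u,\alpha)$ with $\alpha:g_i\to p(u)$. The algebra isomorphism $\gamma_B$ gives $\varphi:V_2\to V_1$. The schemes $U$ and $U\times_\Y U$ are affine, with rings $\Hom(O_\Y,B)$ and $\Hom(O_\Y,B\otimes B)$. By naturality of $\gamma$, the map $\varphi$ commutes with the projections to $U$, and $\varphi\times\varphi$ commutes with those to $U\times_\Y U$. In other words, we can write $\varphi(u,\alpha)=(u,\varphi(\alpha))$, and
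\[
 \alpha'\alpha^{-1}=\varphi(\alpha')\varphi(\alpha)^{-1}
\]
for any two points of $V_2$ over the same $C$-scheme. Hence $\alpha^{-1}\varphi(\alpha)$ descends from $V_2$ to an isomorphism $g_1\to g_2$. It is the only one that induces $\gamma_B$.

It remains to see that a tensor isomorphism is determined by its value on $B$. For quasi-coherent $M$, the sheaf $M\otimes B=p_*p^*M$ is a quotient of a direct sum of copies of $B$. So $\gamma_B$ determines $\gamma_{M\otimes B}=\gamma_M\otimes\gamma_B$. This determines $\gamma_M$, because $g_2^*B$ is faithfully flat over $C$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $C$ and $t$ be as in {\rm(D)}, and let $I$ be a quasi-compact separated algebraic space over $C$. Sections of $I$ over $\wh C$ and over $C[1/t]$ which agree over $\wh C[1/t]$ are induced by a section over $C$.
\end{lemma}

\begin{proof}
The given maps from the spectra of $\wh C$, $C[1/t]$ and $\wh C[1/t]$ to $I$ are affine, since $I$ is separated. Let $O_1$, $O_2$ and $O_{12}$ be the direct images of the structure sheaves, and put
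\[
 \Gamma=\Spec_I(O_1\times_{O_{12}}O_2).
\]
Apply (D) on each affine scheme \'etale over $I$. It shows that $\Gamma\to\Spec C$ is flat and becomes an isomorphism over $\wh C$ and over $C[1/t]$, where $\Gamma\to I$ gives back the two sections. In particular $\Gamma\to\Spec C$ is surjective.

The diagonal $\Gamma\to\Gamma\times_C\Gamma$ is a closed immersion. Since $\Gamma$ is flat, its ideal commutes with base change, and so vanishes by (D). Thus $\Gamma\to\Spec C$ is a quasi-compact faithfully flat monomorphism, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
By noetherian induction, we may assume that $R\ne0$ and that the proposition holds for $F\otimes_RR/\fb$ whenever $\fb\neq0$. Let $(g_1,\theta_1)$ and $(g_2,\theta_2)$ be realizations over $C$. Put $I=\Isom(g_1,g_2)$, a quasi-compact separated algebraic space over $C$. Call a section of $I$ over a $C$-algebra \emph{good} if it is compatible with $\theta_1$ and $\theta_2$.

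\emph{Choice of $t$.} With the notation of Lemma~\ref{lem:strata}, let $\fa_l\subset O_\Y$ be an ideal defining the complement of $\Y^{(l)}$, with $\fa_0=0$. Let $\fb_l$ be the image of $F(\fa_l)\to F(O_\Y)=R$. The ideal generated by $\fa_l$ in $C$ under either $g_i$ is $\fb_lC$. Since $\fb_0=0$ and $\fb_r=R$, there are $l$ and $m$ such that $\fb_{l-1}^m=0$ and $\fb_l$ contains a non-nilpotent element $t$. Over $C[1/t]$ both $g_i$ factor through $\Y^{(l)}\cap V(\fa_{l-1}^m)$, which has affine diagonal. Lemma~\ref{lem:affine} and the induction hypothesis give:
\begin{quote}
$(*)$\quad There is exactly one good section over each $C[1/t]$-algebra, and exactly one good section $s_n$ over each $C/t^n$.
\end{quote}

\emph{Completion.} Since $C$ is flat over the noetherian ring $R$, so is its $t$-adic completion $\wh C$, and
\begin{equation}\label{eq:complete}
 N\otimes_R\wh C=\varprojlim N\otimes_RC/t^n
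\end{equation}
for finite $R$-modules $N$ \cite[0912]{St}. The $t$-power torsion of $N$ is killed by some $t^e$, and its formation commutes with flat base change. Taking $N=R$, we see that $C$ and $t$ satisfy the hypothesis of (D). We also see that $t^e(N\otimes_RC)$ has no $t$-torsion, so that
\begin{equation}\label{eq:inj}
 N\otimes_RC\longrightarrow (N\otimes_RC[1/t])\times\prod_n N\otimes_RC/t^n
\end{equation}
is injective. Hence a section over $C$ is good as soon as it is good over $C[1/t]$ and over all $C/t^n$.

\emph{Uniqueness.} Two good sections over $C$ agree on a closed subscheme of $\Spec C$. Its ideal is zero, by $(*)$ and the injectivity of \eqref{eq:inj} for $N=R$.

\emph{Existence.} Uniqueness holds for all flat $R$-algebras, so we may work \'etale-locally on $\Spec C$. Let $W\to I$ be an \'etale cover by an affine scheme. Its pullback along $s_1$ is the spectrum of an \'etale $C/t$-algebra, which we lift to an \'etale $C$-algebra $C'$. Replacing $C$ by its cover $C'\times C[1/t]$, we may assume that $s_1$ lifts to $W$.

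The $s_n$ are compatible by $(*)$. They lift compatibly to $W$ because $W\to I$ is \'etale, and they define a section $\wh s$ over $\wh C$ because $W$ is affine. By \eqref{eq:complete}, $\wh s$ is good. By $(*)$, it agrees over $\wh C[1/t]$ with the good section over $C[1/t]$. Lemma~\ref{lem:glue} glues the two to a section over $C$, which is good by \eqref{eq:inj}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}: Step 1}

We first construct $f$ on the completion of a presentation. Apply (A) to the systems $(f_n^*M)_n$. This gives a tensor functor $F:\Coh(\Y)\to\Coh(\X)$ with compatible tensor isomorphisms $f_n^*\cong F(-)|_{\X_n}$.

Choose affine presentations $U\to\Y$ and $\Spec R\to\X$. The restriction of $f_0$ to $\Spec R_0$ lifts to $U$ on an affine \'etale cover. Lift that cover to an \'etale $R$-algebra, and rename it $R$. The smooth map $\Spec R\to\X$ is still surjective, since by properness an open substack containing $\X_0$ is all of $\X$.

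As $U\to\Y$ is smooth, the maps $f_n|_{R_n}$ lift compatibly to $U$. As $U$ is affine, they come from a morphism
\[
 g:T=\Spec\wh R\longrightarrow U\longrightarrow\Y,\qquad \wh R=\varprojlim R_n .
\]
Finite $\wh R$-modules are complete, so the isomorphisms $f_n^*\cong F(-)|_{\X_n}$ yield a tensor isomorphism $\theta:g^*\cong F(-)|_T$. Thus $(g,\theta)$ is a realization of $F(-)|_{\Spec R}$.

\subsection{Proof of Theorem \ref{thm:alg}: Step 2}

The map $T\to\X$ is flat. So the algebraic spaces $T\times_\X T$ and $T\times_\X T\times_\X T$ are flat over $R$ through the first projection. Because $F$ takes values in sheaves on $\X$, the pullbacks of $(g,\theta)$ along the various projections are realizations of the same functor. Proposition~\ref{prop:unique} gives an isomorphism of realizations
\[
 \sigma:\mathrm{pr}_1^*g\longrightarrow\mathrm{pr}_2^*g
\]
on $T\times_\X T$. By uniqueness, it satisfies the cocycle condition.

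The reduction $T_n=\Spec R_n$ is a presentation of $\X_n$. By the construction of $\theta$, the canonical descent datum on $g|_{T_n}\cong f_n|_{T_n}$ is also an isomorphism of realizations. By Proposition~\ref{prop:unique} for the ring $R_n$, it is the reduction of $\sigma$.

\subsection{Proof of Theorem \ref{thm:alg}: Step 3}

The ring $R$ is of finite type over $A$, hence excellent. By (C), $T=\varprojlim T_\lambda$ with $T_\lambda$ affine and smooth over $R$. Each $T_\lambda\to\X$ is a presentation, because its image contains $\X_0$. By (E), the object $g$, the isomorphism $\sigma$ and the cocycle condition descend to some $T_\lambda$ and its fiber powers over $\X$.

Smooth descent now gives $f:\X\to\Y$ whose pullback to $T$, with its descent datum, is $(g,\sigma)$. By Step 2, the compatible isomorphisms $f|_{T_n}\cong f_n|_{T_n}$ descend to $\X_n$. This proves Theorem~\ref{thm:alg}.\qed

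\section{Artin's criterion}\label{sec:artin}

We use the criterion of \cite{Ar} in the form \cite[07Y4]{St}. For $S$ of finite type over $\ZZ$, it says that $\H$ is algebraic if the following conditions hold.

\begin{enumerate}
\item $\H$ is a limit-preserving stack for the \'etale topology.
\item $\H$ has the property stated in (F). For a field $k$ of finite type over $S$ and $x\in\H(k)$, the tangent space and the space of infinitesimal automorphisms at $x$ are finite-dimensional.
\item For a complete noetherian local $\Lambda$-algebra $A$, the functor $\H(A)\to\varprojlim\H(A_n)$ is essentially surjective.
\item The diagonal of $\H$ is representable by algebraic spaces.
\item If $A$ is of finite type over $\Lambda$ and $x\in\H(A)$ is versal at a closed point, then $x$ is versal at all closed points of some neighborhood of that point.
\end{enumerate}

Versality at a closed point $u$ means that every \emph{lifting problem} at $u$ has a solution. Such a problem consists of a surjection $B'\to B$ of artinian local $\Lambda$-algebras with residue field $k(u)$ and kernel of length one, a homomorphism $A\to B$ lifting $A\to k(u)$, an object $y\in\H(B')$, and an isomorphism $x|_B\cong y|_B$. A solution is a lift $A\to B'$ together with an extension $x|_{B'}\cong y$ of the isomorphism.

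\subsection{Preliminaries}\label{ss:prelim}

\paragraph{The base.}
By Lemma~\ref{lem:strata}, $\Y$ is covered by finitely many locally closed substacks with affine diagonal. By (E), the proper flat stack $\X$, the stack $\Y$ and this covering descend to a finitely generated subring of $\Lambda$. The covering shows that the model of $\Y$ has affine stabilizers. The formation of $\H$ commutes with base change, so \emph{we assume from now on that $\Lambda$ is of finite type over $\ZZ$}. Fix an affine presentation $p:U\to\Y$.

\paragraph{Liftings on an affine scheme.}
Let $R$ be a $\Lambda$-algebra and $y\in\Y(R)$. Suppose that $y\cong p(u)$ for some $u\in U(R)$. For a square-zero extension $R'\to R$ of $\Lambda$-algebras with kernel $N$, let $\Lift(R')$ be the groupoid of liftings of $y$ to $R'$, and $L(R')$ the set of liftings of $u$.

\begin{lemma}\label{lem:lift}
The group $G=\Hom_R(u^*\Omega_{U/\Y},N)$ acts on $L(R')$, and $\Lift(R')$ is equivalent to the action groupoid. Both statements are functorial in $R'$.
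\end{lemma}

\begin{proof}
For $y'\in\Lift(R')$, consider the sections of $U\times_{\Y,y'}\Spec R'\to\Spec R'$ that extend $u$. Since $p$ is smooth and $\Spec R'$ is affine, they form a nonempty $G$-torsor, functorially in $y'$. The groupoid of pairs consisting of a lifting $y'$ and such a section is equivalent to the set $L(R')$. So $G$ acts on this set, with quotient groupoid $\Lift(R')$.
\end{proof}

For the split extension $R\oplus N$ we have $L(R\oplus N)=\Hom_R(u^*\Omega_{U/S},N)$. The action is natural in $N$. By Yoneda's lemma it is therefore translation through a linear map
\[
 d_N:\Hom_R(u^*\Omega_{U/\Y},N)\longrightarrow\Hom_R(u^*\Omega_{U/S},N).
\]
Hence $\Aut(N):=\ker d_N$ is the automorphism group of the trivial lifting, and $\Def(N):=\coker d_N$ is the set of isomorphism classes in $\Lift(R\oplus N)$. This description shows that the two functors do not depend on $u$. The formula for $d_N$ shows that, for a module $N$ over an $R$-algebra $\bar R$, they may be computed over $R$ or over $\bar R$. Both modules of differentials are finitely presented, so if $N$ is flat over $\bar R$ the natural maps
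\begin{equation}\label{eq:flat}
 \Aut(\bar R)\otimes_{\bar R}N\to\Aut(N),\qquad
 \Def(\bar R)\otimes_{\bar R}N\to\Def(N)
\end{equation}
are bijective.

\paragraph{Hypercoverings.}
For any $\Lambda$-algebra $A$, the stack $\X_A$ has a hypercovering $\Spec R^\bullet$ by affine schemes, of which we use only the face maps. Start with an affine presentation, and take for each further term an affine \'etale cover of the corresponding term of the coskeleton. The face maps are smooth, and each $R^j$ is flat and finitely presented over $A$.

By descent, $\H(A)$ is the groupoid of \emph{descent data}: objects of $\Y(R^0)$ with an isomorphism between the two pullbacks to $R^1$, satisfying the cocycle condition over $R^2$. By cohomological descent, the cohomology of a quasi-coherent sheaf $\mathscr N$ on $\X_A$ is computed by the complex $\mathscr N^\bullet$ of its sections over $R^\bullet$.

Now let $A$ be of finite type and $x\in\H(A)$. Call the hypercovering \emph{adapted} to $x$ if $x|_{R^0}$ lifts to $U$. This can be arranged by an \'etale refinement of the initial presentation, and then Lemma~\ref{lem:lift} applies to each $R^j$. Let $\bar A$ be a quotient of $A$ and $\bar R^j=R^j\otimes_A\bar A$. By \eqref{eq:flat}, the finite modules
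\[
 \sA^j=\Aut(\bar R^j),\qquad \sD^j=\Def(\bar R^j)
\]
are compatible with base change along the face maps. They therefore define coherent sheaves $\sA$ and $\sD$ on $\X_{\bar A}$.

\subsection{Limit preserving stack}

Since $\Y$ is a stack, so is $\H$. Fix a hypercovering $\Spec R^\bullet$ of $\X$. Then $\H(A)$ is a finite limit of the groupoids $\Y(R^j\otimes_\Lambda A)$ for $j\le2$. These commute with filtered colimits in $A$, so $\H$ does too. This is condition 1.

\subsection{Schlessinger's conditions}

For the same hypercovering, flatness gives
\[
 R^j\otimes_\Lambda(A\times_BB')=(R^j\otimes_\Lambda A)\times_{R^j\otimes_\Lambda B}(R^j\otimes_\Lambda B').
\]
Hence $\H$ inherits (F) from $\Y$.

For $x\in\H(k)$, take a hypercovering of $\X_k$ adapted to $x$, and $\bar A=k$. The infinitesimal automorphisms of $x$ form the space $H^0(\X_k,\sA)$. A lifting of $x$ to $k[\epsilon]$ has a class in $\sD^0$, which is a cocycle. If this class vanishes, the lifting is given by a $1$-cocycle of $\sA^\bullet$, unique up to a coboundary. So the tangent space $T_x$ lies in an exact sequence
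\[
 0\to H^1(\X_k,\sA)\to T_x\to H^0(\X_k,\sD).
\]
The maps are linear, since the same construction applies to $k\oplus V$ naturally in the vector space $V$. Condition 2 follows from (A).

\subsection{Compatibility with completion}

Condition 3 is Theorem~\ref{thm:alg}, applied to $\X_A$ and $\Y_A$.

\subsection{Representability of the diagonal}

By condition 1, it suffices to consider $f,g\in\H(T)$ with $T$ affine and of finite type over $S$. Let $\I\to\X_T$ be the pullback of the diagonal of $\Y$ along $(f,g)$. It is representable, separated and of finite type, so $\I$ is separated and of finite type over $T$.

An isomorphism $f\to g$ over a $T$-scheme $T'$ is a section of $\I_{T'}\to\X_{T'}$. Equivalently, it is a closed substack $\Gamma\subset\I_{T'}$ which maps isomorphically to $\X_{T'}$. This is an open condition on the Hilbert functor of $\I$. Indeed, let $\Gamma$ be proper and flat over a noetherian $T'$, and suppose that the proper representable map $\Gamma\to\X_{T'}$ is an isomorphism on the fiber over $\tau\in T'$. Then it is finite over a neighborhood of $\X_\tau$. By Nakayama's lemma and the flatness of $\Gamma$, it is an isomorphism over a smaller neighborhood. As $\X$ is proper, that neighborhood contains the preimage of a neighborhood of $\tau$.

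By (B), the diagonal of $\H$ is representable, separated and locally of finite type. This gives condition 4.

\subsection{Openness of versality}\label{ss:open}

Let $A$ be of finite type over $\Lambda$, let $x\in\H(A)$, and let $\bar A$ be an integral quotient of $A$. Call a sequence $u_1,u_2,\dots$ of closed points of $\Spec\bar A$ \emph{generic} if every nonempty open subset contains $u_i$ for all but finitely many $i$. Write $k_i=k(u_i)$.

\begin{proposition}\label{prop:product}
Let $(u_i)$ be generic. For each $i$, let $A_i\to A$ be a square-zero extension of $\Lambda$-algebras with kernel $k_i$, and $x_i\in\H(A_i)$ a lifting of $x$. Let $A'$ be the fiber product of all the $A_i$ over $A$. Then there is a lifting $x'\in\H(A')$ of $x$ which induces every lifting $x_i$.
\end{proposition}

\begin{proof}
For an $\bar A$-module $N$, put
\[
 Q(N)=\coker\Bigl(N\otimes_{\bar A}\prod_ik_i\longrightarrow\prod_i(N\otimes_{\bar A}k_i)\Bigr).
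\]
The properties of $Q$ that we need are proved in Lemma~\ref{lem:Q}.

Choose a hypercovering $\Spec R'^\bullet$ of $\X_{A'}$ whose reduction $R^\bullet=R'^\bullet\otimes_{A'}A$ is adapted to $x$. This is possible because \'etale covers lift along the square-zero extension $A'\to A$. The following constructions are compatible with the face maps, so we omit the degree.

Put $R_i=R'\otimes_{A'}A_i$, and let $\ti R$ be the fiber product of the $R_i$ over $R$. By flatness, $R'$ and $\ti R$ are square-zero extensions of $R$ with kernels
\[
 J=\bar R\otimes_{\bar A}\prod k_i\qquad\text{and}\qquad\prod(\bar R\otimes_{\bar A}k_i).
\]
By Lemma~\ref{lem:Q}(1), $R'\to\ti R$ is injective. The subring $R'/J=R$ splits the extension $\ti R/J\to R$. Thus
\[
 \ti R/J=R\oplus Q(\bar R),\qquad R'=\ti R\times_{R\oplus Q(\bar R)}R .
\]

Both the set and the group in Lemma~\ref{lem:lift} take fiber products over $R$ to products. Hence $\Lift(\ti R)\simeq\prod\Lift(R_i)$, and the $x_i$ define a descent datum $\ti x$ over $\ti R^\bullet$ lifting $x$. Let $\xi$ be its image over $R^\bullet\oplus Q(\bar R^\bullet)$. By (F), $\ti x$ comes from a descent datum over $R'^\bullet$ provided that $\xi$ is isomorphic to the trivial lifting.

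By Lemma~\ref{lem:Q}(1) and \eqref{eq:flat},
\[
 \Def(Q(\bar R^\bullet))=Q(\sD^\bullet),\qquad \Aut(Q(\bar R^\bullet))=Q(\sA^\bullet).
\]
By Lemma~\ref{lem:Q}(2), these complexes have no cohomology in degrees $0$ and $1$. The class of $\xi$ in degree zero lies in $H^0(Q(\sD^\bullet))=0$, so we may trivialize $\xi$ there. Its gluing isomorphism is then a $1$-cocycle of $Q(\sA^\bullet)$, hence a coboundary. So $\xi$ is trivial.
\end{proof}

We now verify condition 5. Suppose that $x$ is versal at a closed point $u$, but that $u$ lies in the closure of the set $\Sigma$ of non-versal closed points. Let $\Spec\bar A$ be an irreducible component of this closure through $u$, with its reduced structure. The points of $\Sigma$ on it are dense in it. The domain $\bar A$ is countable; list its nonzero elements as $a_1,a_2,\dots$. Choose $u_i\in\Sigma\cap\Spec\bar A$ at which $a_1\cdots a_i$ does not vanish. This sequence is generic.

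At each $u_i$ choose a lifting problem $(B_i'\to B_i,\,y_i)$ with no solution. By condition 2, $x$ and $y_i$ glue to a lifting $x_i$ over $A_i=A\times_{B_i}B_i'$. Proposition~\ref{prop:product} gives $x'\in\H(A')$. By condition 1, $x'$ comes from an object over $V=\Spec A''$, where $A''\subset A'$ is a finitely generated $\Lambda$-subalgebra that surjects onto $A$.

Consider the separated algebraic space
\[
 Z=\Spec A\times_\H V,
\]
which is locally of finite type over $V$. The closed immersion $\Spec A\to V$ lifts to a map $z:\Spec A\to Z$ whose first component is the identity. Versality of $x$ at $u$ gives the infinitesimal lifting criterion for $Z\to V$ at $z(u)$. So $Z\to V$ is smooth at $z(u)$. Smoothness is an open condition and $(u_i)$ is generic, so $Z\to V$ is smooth at $z(u_i)$ for some $i$. The map $\Spec B_i\to\Spec A\to Z$ therefore extends to a map $\Spec B_i'\to Z$ lying over
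\[
 \Spec B_i'\to\Spec A_i\to\Spec A'\to V .
\]
This extension solves the $i$-th lifting problem, a contradiction. Condition 5 holds, and Theorem~\ref{thm:main} is proved.\qed

\section{A remark on non-affine stabilizers}\label{sec:remark}

Over a base of finite type over $\ZZ$, we used the hypothesis on stabilizers only for condition 3. That condition holds for every stack that is algebraic in Artin's sense, at least when the residue field is of finite type over $S$, which is the only case the criterion needs \cite[07X8, 07Y4]{St}. So for such $S$ and arbitrary finitely presented $\Y$, the stack $\H$ is algebraic if and only if these formal morphisms are algebraizable.

Algebraization can fail. Bhatt's example \cite{Bh.ex} uses torsors under an abelian variety on a degenerating family of curves. Here is a variant with a constant curve.

\begin{proposition}
Let $S=\Spec\CC$, let $X$ be a smooth projective connected curve of positive genus, and let $E$ be an elliptic curve. Then $\HOMs(X,BE)$ is not algebraic, although $X$ and $BE$ are smooth and proper.
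\end{proposition}

\begin{proof}
Let $A=\CC[[t]]$ and fix an isomorphism $\operatorname{Lie}E\cong\CC$. For $W$ \'etale over $X$ we have $E(W_1)=E(W)\oplus O(W)$, where $W_n=W\times\Spec A/t^{n+1}$. Hence
\[
 H^1(X_1,E)=H^1(X,E)\oplus H^1(X,O_X).
\]
Cover $X$ by two affine open subsets, with intersection $W$. Choose a function on $W$ representing a nonzero class $\eta\in H^1(X,O_X)$. It defines a map $W_1\to E$, which extends to a compatible system $W_n\to E$ because $E$ is smooth. Using these maps as transition functions, we get compatible $E$-torsors $P_n$ on $X_n$. The class of $P_1$ is $(0,\eta)$, which has infinite order.

If the Hom stack were algebraic, $(P_n)$ would lift to a smooth affine chart, and so come from a torsor $P$ on the regular surface $X_A$. Galois cohomology in degree one is torsion, so some multiple $mP$ with $m>0$ has a rational section. \'Etale-locally this section is a rational map from a regular surface to $E$. Such a map is defined everywhere, since $E$ contains no rational curves. So $mP$ is trivial, and hence so is $mP_1$. This is a contradiction.
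\end{proof}

\section{Application: Picard stacks}\label{sec:pic}

\begin{corollary}
Line bundles on a proper flat algebraic stack $\X$ over an affine noetherian scheme are parameterized by an algebraic stack in Artin's sense.
\end{corollary}

\begin{proof}
The stack in question is $\HOMs(\X,B\mathbb G_m)$. Since $\mathbb G_m$ is affine, Theorem~\ref{thm:main} applies.
\end{proof}

\appendix

\section{Generic base change and products}

Let $A$ be a domain of finite type over $\ZZ$, and let $k_i$ be the residue fields of a generic sequence of closed points. For an $A$-module $N$, let $Q(N)$ be the cokernel of
\[
 \iota_N:N\otimes_A\prod k_i\longrightarrow\prod(N\otimes_Ak_i).
\]

\begin{lemma}\label{lem:Q}
$ $
\begin{enumerate}
\item Let $R$ be an $A$-algebra of finite type. Then $\iota_R$ is injective, $Q(R)$ is flat over $R$, and $N\otimes_RQ(R)=Q(N)$ for every finite $R$-module $N$.
\item Let $N^\bullet$ be the complex of sections of a coherent sheaf on a proper algebraic stack over $A$, taken over a hypercovering as in Section~\ref{ss:prelim}. Then $H^j(Q(N^\bullet))=0$ for $j=0,1$.
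\end{enumerate}
\end{lemma}

\begin{proof}
The functor $Q$ is additive and right exact. It vanishes on $A$, hence on all finite $A$-modules. Discarding finitely many indices changes neither the kernel nor the cokernel of $\iota_N$. A nonzero $a\in A$ is invertible in almost all $k_i$, so replacing $N$ by $N[1/a]$ does not change them either. We may therefore invert nonzero elements of $A$ at will. By generic freeness, any given finite module over an $A$-algebra of finite type may then be assumed free over $A$.

(1) The map $\iota_N$ is injective for free $N$, so $\iota_R$ is injective. The natural map $N\otimes_RQ(R)\to Q(N)$ is bijective for $N=R$, hence for finite $N$ by right exactness. A short exact sequence of finite $R$-modules splits over $A$ once its last term is free over $A$. So $Q$ is exact on finite $R$-modules, and $Q(R)$ is flat.

(2) Let $B^j\subset N^j$ be the coboundaries, $C^j=N^j/B^j$ and $H^j=H^j(N^\bullet)$. The $H^j$ are finite by (A). We may assume that $A$ is regular of dimension at most $d$, and then that $N^j$ and $H^j$ are free for $j\le d+2$. The exact sequences
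\[
 0\to H^j\to C^j\to B^{j+1}\to0,\qquad 0\to B^{j+1}\to N^{j+1}\to C^{j+1}\to0
\]
show that the projective dimensions satisfy $\pd C^j\le\max(0,\pd C^{j+1}-1)$ for $j\le d+1$. Since $\pd C^{d+2}\le d$, the modules $C^j$ and $B^j$ are projective for $j\le2$. So $N^0\to N^1\to N^2$ is isomorphic to the split complex
\[
 H^0\oplus B^1\longrightarrow B^1\oplus H^1\oplus B^2\longrightarrow B^2\oplus C^2 .
\]
As $Q$ is additive, $H^j(Q(N^\bullet))=Q(H^j)=0$ for $j=0,1$.
\end{proof}

\end{document}
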